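# Kohn–Sham electrons coupled to classical point nuclei: global well-posedness in the energy space and the Born–Oppenheimer limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent Kohn–Sham equations coupled to Newton's equations for point nuclei. For the exchange potential $\lambda\rho^{q-1}$, existence and uniqueness were known for short times, $H^2$ data and $q\ge 7/2$, whereas the physical exponent is $q=4/3$. We prove global well-posedness in $H^1$ and in $H^2$ for the physical model, allowing also correlation and Hartree–Fock exchange. We identify $q=5/3$ as the threshold for blow-up. We then prove that, as the nuclear mass $M$ tends to infinity, the dynamics converges to Born–Oppenheimer molecular dynamics along any branch of non-degenerate local minimisers, at the optimal rate $M^{-1/2}$. The nonlinearity is not assumed small, and neither it nor the Coulomb potential is regularised.

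## 1. Introduction

### 1.1 The model

Consider $N$ orbitals $\psi=(\psi_1,\dots,\psi_N)$ on $\mathbb R^3$, and $n$ nuclei with charges $Z_K>0$, masses $M_K>0$ and positions
$$X\in\mathcal C=\{X\in\mathbb R^{3n}:X_K\ne X_L\text{ for }K\neq L\}.$$
Put $\rho=|\psi|^2$, $\gamma(x,y)=\sum_k\psi_k(x)\overline{\psi_k(y)}$, $\Xi(x)=x/|x|^3$, and
$$V_X=-\sum_K\frac{Z_K}{|\cdot-X_K|},\qquad W(X)=\sum_{K<L}\frac{Z_KZ_L}{|X_K-X_L|}.$$
For $\alpha\in[0,1]$ and a real function $f$, let
$$\mathcal E(X,\psi)=\tfrac12\|\nabla\psi\|_2^2+\int V_X\rho+W(X)+\frac12\iint\frac{\rho(x)\rho(y)-\alpha|\gamma(x,y)|^2}{|x-y|}+\int f(\rho).$$
The Ehrenfest dynamics is
$$i\dot\psi=\mathcal F(X,\psi),\qquad M_K\ddot X_K=-\nabla_{X_K}\mathcal E(X,\psi)=Z_K\int\Xi(x-X_K)\rho\,dx-\nabla_{X_K}W. \tag{1.1}$$
Here $\mathcal F=-\frac12\Delta\psi+\mathcal N$, where $\mathcal N(X,\psi)=V_X\psi+\mathcal T(\psi)+g(\psi)$, $g(z)=f'(|z|^2)z$, and
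$$\mathcal T(\psi)_k=(|x|^{-1}*\rho)\psi_k-\alpha\sum_j\big(|x|^{-1}*(\overline{\psi_j}\psi_k)\big)\psi_j .$$
The total energy is $E=\frac12\sum_K M_K|\dot X_K|^2+\mathcal E(X,\psi)$. Hartree–Fock theory is the case $\alpha=1$, $f=0$. The system of Baumeier et al. [1] is the case
$$\alpha=0,\qquad f(s)=\lambda s^q/q. \tag{1.2}$$

We always take $f\in C^1([0,\infty))$ with $f(0)=0$, and we use two hypotheses.

**(A)** $f\in C^2((0,\infty))$ and $|f'(s)|+s|f''(s)|\le C(s^{p_1}+s^{p_2})$ for some $0<p_1\le p_2<2$.

**(B)** $f\in C^3((0,\infty))$ and $|f^{(k)}(s)|\le Cs^{4/3-k}$ for $k=1,2,3$.

Hypothesis (B) implies (A). It holds for $f=0$ and for the physical exchange term, $q=4/3$.

It still holds after adding the Perdew–Wang correlation energy [18]. This has the form $s\,e_c(r)$ with $r=(3/(4\pi s))^{1/3}$, so (B) amounts to $|(r\partial_r)^ke_c|\le C/r$ for $k\le 3$. These quantities are $O(|\log r|)$ as $r\to0$, and $re_c$ is analytic in $r^{-1/2}$ at infinity.

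**Notation.** Function spaces consist of $\mathbb C^N$-valued functions, written as rows. We write $u^*w$ for the matrix $(\int\overline{u_j}w_k)_{jk}$, and $uw^*$ for the finite-rank operator $v\mapsto u(w^*v)$. All spaces are regarded as real, with pairing $\langle u,w\rangle=\operatorname{Re}\operatorname{Tr}u^*w$. The letter $D$ denotes the real derivative in the orbital variable.

We have $D\mathcal E=2\langle\mathcal F,\cdot\rangle$, and the matrix $\psi^*\mathcal F(X,\psi)$ is Hermitian. For $U\in\mathrm U(N)$ we have the gauge symmetry $\mathcal E(X,\psi U)=\mathcal E(X,\psi)$ and $\mathcal F(X,\psi U)=\mathcal F(X,\psi)U$.

### 1.2 Previous results

Cancès and Le Bris [6] proved global existence and uniqueness in $H^2$ for the Hartree–Fock case; see also Baudouin [2]. For (1.2), Baumeier et al. [1] proved short-time existence and uniqueness in $H^2$ when $q\ge7/2$. They raised three questions:

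1. Can $q=4/3$ be treated, ideally in $H^1$?
2. Can that case be reached by regularising the nonlinearity at $\rho=0$?
3. For which exponents are solutions global, and for which do they blow up?

For a *fixed* external potential, Breteaux, Fantechi and Faupin [5] proved well-posedness in $H^1$. Their result does not cover moving nuclei. The additional difficulty is that the force generated by an $H^1$ orbital need not be Lipschitz in $X$.

A further basic question is whether (1.1) reduces, for heavy nuclei, to Born–Oppenheimer molecular dynamics, the standard model of ab initio simulation. Bornemann and Schütte [3] proved such a limit for a linear electronic Hamiltonian on a finite-dimensional space; see also [4].

Nonlinear adiabatic theorems are known for weak nonlinearities [19], for the Gross–Pitaevskii equation [10, 20], for small nonlinearities depending on finitely many coordinates [8], and for the Landau–Pekar equations [9]. We know of no such theorem for Kohn–Sham or Hartree–Fock electrons coupled to point nuclei.

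### 1.3 New results

A *solution* on an interval $I$ is a pair $\psi\in L^\infty_{\rm loc}(I;H^1)\cap C(I;L^2)$, $X\in C^1(I;\mathcal C)$ that satisfies (1.1) in the sense of distributions.

**Theorem 1 (well-posedness in the energy space).** Assume (A), and let $(\psi^0,X^0,\dot X^0)\in H^1\times\mathcal C\times\mathbb R^{3n}$.

(a) There is a unique maximal solution with these data. On its interval $I$ we have $\psi\in C(I;H^1)\cap C^1(I;H^{-1})$ and $X\in C^2$. Both $E$ and $\psi^*\psi$ are conserved. At a finite endpoint of $I$, $\|\nabla\psi(t)\|_2\to\infty$.

(b) Suppose that $f(s)\ge -C(s+s^p)$ for some $1\le p<5/3$, as is the case under (B). Then $I=\mathbb R$, and $\|\psi\|_{H^1}$, $|\dot X|$ and $|X_K-X_L|^{-1}$ are bounded on $\mathbb R$.

(c) If $\psi^0\in H^2$, then $\psi\in C(I;H^2)\cap C^1(I;L^2)$.

(d) Let $f_\ell$ satisfy (A) with common constants, with $f_\ell'\to f'$ locally uniformly. Let a sequence of data converge to the given data in $H^1\times\mathbb R^{6n}$. Then on each compact interval $0\in J\subset I$ the corresponding solutions exist for large $\ell$, and they converge to $(\psi,X)$ in $C(J;H^1)\times C^1(J)$.

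**Theorem 2 (the power nonlinearity).** Consider (1.2).

(a) For every $q>1$ and $\lambda\in\mathbb R$, data with $\psi^0\in H^2$ have a unique local solution with $\psi\in C_tH^2\cap C^1_tL^2$ and $X\in C^2$.

(b) If $1<q<5/3$, or if $\lambda\ge0$ and $1<q<3$, all $H^1$ and $H^2$ solutions are global. For $q=4/3$ they are the limits as $\delta\downarrow0$, in the sense of Theorem 1(d), of the solutions with exchange potential $\lambda((\rho+\delta)^{1/3}-\delta^{1/3})$.

(c) Let $\lambda<0$ and $5/3<q<3$, and put $a=3(q-1)$, $Z=\sum_K Z_K$. If $\psi^0\in H^1$, $|x|\psi^0\in L^2$ and
$$E<-\frac{2(a-1)^2}{a(a-2)}Z^2\|\psi^0\|_2^2,$$
then the solution blows up in finite time. For every $(X^0,\dot X^0)$ there are such data with smooth orthonormal orbitals.

We turn to heavy nuclei. Put $M_K=m_K/\varepsilon^2$ and measure time in units of $1/\varepsilon$. Then (1.1) becomes
$$i\varepsilon\dot\psi=\mathcal F(X,\psi),\qquad m_K\ddot X_K=-\nabla_{X_K}\mathcal E(X,\psi). \tag{1.3}$$
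Assume (B). Fix an occupation number $\nu>0$, physically $1$ or $2$, and set
$$\mathcal M=\{\psi\in H^1:\psi^*\psi=\nu\,\mathrm{Id}\},\qquad d(\psi,\phi)=\min_{U\in \mathrm U(N)}\|\psi U-\phi\|_{H^1}.$$

We call $\phi\in\mathcal M$ a *stable state* at $X$ if $\mathcal F(X,\phi)=\phi\Lambda$ for a matrix $\Lambda$, necessarily Hermitian, and if the symmetric operator $Lw=D\mathcal F(X,\phi)w-w\Lambda$ satisfies
$$\langle Lw,w\rangle\ge c\|w\|_{H^1}^2\quad\text{whenever }\phi^*w=0, \tag{1.4}$$
for some $c>0$. This is the usual notion of a non-degenerate local minimiser (compare [7]). For a linear Hamiltonian it is the spectral gap condition.

A *stable branch* over an open set $\Omega\subset\mathcal C$ is a $d$-continuous family of stable states $\Phi(X)$, $X\in\Omega$. Every stable state lies on such a branch (Lemma 5.1). The Born–Oppenheimer dynamics is
$$m_K\ddot Q_K=-\nabla_{Q_K}E_{\rm BO}(Q),\qquad E_{\rm BO}(X)=\mathcal E(X,\Phi(X)). \tag{1.5}$$

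**Theorem 3 (Born–Oppenheimer limit).** Assume (B). Let $\Phi$ be a stable branch over $\Omega$, let $\Gamma_0\subset\Omega$ be compact, and let $Q:[0,T]\to\Gamma_0$ solve (1.5) with $|\dot Q|\le R_0$. For $0<\varepsilon\le1$ and a solution of (1.3) with $\psi(0)\in\mathcal M$, put
$$\operatorname{err}(t)=d\big(\psi(t),\Phi(Q(t))\big)+|X(t)-Q(t)|+|\dot X(t)-\dot Q(t)|.$$

(i) There is a constant $C$, depending only on the model, $\Phi$, $\Gamma_0$ and $R_0$, such that
$$\operatorname{err}(t)\le Ce^{Ct}\big(\varepsilon+\operatorname{err}(0)\big)$$
for every $t\in[0,T]$ at which the right side is at most $1$.

(ii) The rate is optimal. If $d(\Phi(Q(t)),\Phi(Q(0)))$ is not identically zero, then $\sup_{[0,T]}\operatorname{err}\ge c\varepsilon$, with $c>0$ independent of $\varepsilon$ and of the solution.

(iii) Suppose that the orbitals $\Phi(X)$ can be chosen real and that $\operatorname{err}(0)=0$. Then, for small $\varepsilon$,
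$$\|X-Q\|_{C^1([0,T])}\le C_T\,\varepsilon^{5/3}.$$
If $f=0$, the bound is $C_T\,\varepsilon^2$.

Section 8 gives cases in which stable branches provably exist. We do not treat degenerate electronic states. Nor do we decide global existence for $q=5/3$ with $\lambda<0$, or for $q\ge3$.

**The main ideas.** Theorem 1 rests on two observations. Multiplication by the Coulomb force $|x|^{-2}$ maps the endpoint Strichartz space $L^{6,2}$ into its dual. Also, dispersion makes the force on a nucleus Lipschitz in $X$, with a Lipschitz constant that is square integrable in time.

For Theorem 3 we correct the electronic excitation energy by a term built from Kato's adiabatic generator [12]. The obstacle is that $g(z)=|z|^{2/3}z$ is not $C^2$. If $e$ is the excitation energy, a direct estimate leaves an error of size $e^{5/6}$ in $\dot e$, which gives no convergence at all. We overcome this by proving that the moving stable state satisfies $|\phi|^{-1/3}\dot\phi\in L^2_{t,x}$ (Proposition 6.1). The proof needs no lower bound on the density and no information about nodal sets.

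## 2. Basic estimates

Let $\mathcal Y=L^2\cap L^{6,2}$ and $\mathcal Y'=L^2+L^{6/5,2}$, where $L^{p,r}$ are the Lorentz spaces. These spaces are reflexive and dual to each other, and
$$H^1\subset\mathcal Y\subset L^2\subset\mathcal Y'\subset H^{-1}.$$
Since $|x|^{-1}\in L^{3,\infty}$, Hölder's inequality in Lorentz spaces [17] gives, uniformly in $y$,
$$\Big\|\frac{u}{|\cdot-y|}\Big\|_2\le C\|u\|_{\mathcal Y},\qquad \Big\|\frac{u}{|\cdot-y|}\Big\|_{\mathcal Y'}\le C\|u\|_2,\qquad \|Fu\|_{\mathcal Y'}\le C\|F\|_{3/2}\|u\|_{\mathcal Y}. \tag{2.1}$$
Hardy's inequality gives
$$\big\||x|^{-1}*(|u||v|)\big\|_\infty\le2\|u\|_2\|\nabla v\|_2. \tag{2.2}$$

We use the endpoint Strichartz estimate in its Lorentz form, due to Keel and Tao [14, Theorem 10.1]. Let $T\le1$ and $i\dot u+\frac12\Delta u=F_1+F_2$ on $[0,T]$. Then
$$\|u\|_S:=\|u\|_{L^\infty_tL^2}+\|u\|_{L^2_t\mathcal Y}\le C_0\big(\|u(0)\|_2+\|F_1\|_{L^1_tL^2}+\|F_2\|_{L^2_t\mathcal Y'}\big), \tag{2.3}$$
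and $u\in C_tL^2$ when the right side is finite.

Write $G(y,u)=\int\Xi(x-y)|u(x)|^2dx$ and $\|\nabla u\|_{\mathcal Y}=\sum_j\|\partial_ju\|_{\mathcal Y}$.

**Lemma 2.1.** Assume (A). Let $\|u\|_{H^1},\|u'\|_{H^1}\le R$ and $\eta>0$. Then
$$\|\mathcal N(X,u)-\mathcal N(X',u')\|_{\mathcal Y'}\le\eta\|u-u'\|_{\mathcal Y}+C_{R,\eta}\big(\|u-u'\|_2+|X-X'|\big), \tag{2.4}$$
$$\|\partial_{x_j}\mathcal N(X,u)\|_{\mathcal Y'}\le\eta\|\partial_ju\|_{\mathcal Y}+C_{R,\eta}, \tag{2.5}$$
$$|G(y,u)-G(y,u')|\le C_R\|u-u'\|_{\mathcal Y},\qquad |G(y,u)-G(y',u)|\le C_R|y-y'|\,\|\nabla u\|_{\mathcal Y}. \tag{2.6}$$
Moreover, $G$ is continuous on $\mathbb R^3\times H^1$.

*Proof.* We have
$$|V_X-V_{X'}|\le\sum_K\frac{Z_K|X_K-X'_K|}{|x-X_K||x-X_K'|}.$$
By (2.1), it follows that
$$\|(V_X-V_{X'})u\|_{\mathcal Y'}\le C|X-X'|\,\|u\|_{\mathcal Y}. \tag{2.7}$$
Also $\|V_{X'}(u-u')\|_{\mathcal Y'}\le C\|u-u'\|_2$. By (2.2), $\|\mathcal T(u)-\mathcal T(u')\|_2\le CR^2\|u-u'\|_2$.

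Since $p_2<2$, for every $\theta>0$ we have
$$|g(u)-g(u')|\le\big(C_\theta+\theta(|u|+|u'|)^4\big)|u-u'|. \tag{2.8}$$
Here $\|(|u|+|u'|)^4\|_{3/2}\le CR^4$. Taking $\theta$ small proves (2.4).

To get (2.5), apply (2.4) to a simultaneous translate of $u$ and of all the nuclei, and take a weak limit of difference quotients.

The first bound in (2.6) follows from (2.1) and Cauchy–Schwarz. The second bound and the continuity of $G$ follow from the first, because $G(y,u)=G(0,u(\cdot+y))$. ∎

## 3. Proof of Theorem 1

The system is invariant under $(\psi,X)(t)\mapsto(\overline\psi,X)(-t)$, so we work forward in time.

**Step 1: differences.** Consider two pairs $(\psi,X)$ and $(\psi',X')$ on $[0,T]$, with $T\le 1$. Suppose that the $H^1$ norms of $\psi,\psi'$ and the values $W(X),W(X')$ are at most $R$. Suppose also, *for the first pair only*, that $\|\nabla\psi\|_{L^2_t\mathcal Y}\le R$.

The distance
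$$\mathcal D=\|\psi-\psi'\|_S+\|X-X'\|_{C^0}$$
is finite because $H^1\subset\mathcal Y$. The function $\nabla W$ is Lipschitz on $\{W\le R\}$. Lemma 2.1 with $\eta=1/(4C_0)$ therefore gives
$$C_0\|\mathcal N(X,\psi)-\mathcal N(X',\psi')\|_{L^2_t\mathcal Y'}\le(\tfrac14+C_R\sqrt T)\,\mathcal D, \tag{3.1}$$
$$\|\nabla_X\mathcal E(X,\psi)-\nabla_X\mathcal E(X',\psi')\|_{L^1_t}\le C_R\sqrt T\,\mathcal D. \tag{3.2}$$

Suppose now that both pairs solve (1.1), the second with an extra source $F$ in the Schrödinger equation. Apply (2.3) and integrate Newton's equation. For $T\le T_R$ the terms containing $\mathcal D$ can be absorbed, and we get
$$\begin{aligned}\|\psi-\psi'\|_S+\|X-X'\|_{C^1}\le C\big(&\|(\psi-\psi')(0)\|_2+|(X-X')(0)|\\&+|(\dot X-\dot X')(0)|+\|F\|_{L^2_t\mathcal Y'}\big).\end{aligned} \tag{3.3}$$

**Step 2: existence and uniqueness.** We use Kato's device of contracting in a weaker metric [13]. Take
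$$R\ge 8C_0\|\psi^0\|_{H^1}+2W(X^0)+1,\qquad r_0=\min\{1,\tfrac14\min_{K\ne L}|X^0_K-X^0_L|\}.$$
Let $\mathcal B$ be the set of pairs in $C([0,T];L^2\times\mathbb R^{3n})$ with
$$\|\psi\|_{S^1}:=\|\psi\|_S+\sum_j\|\partial_j\psi\|_S\le R,\qquad \|X-X^0\|_{C^0}\le r_0 .$$
By weak compactness, $\mathcal B$ is complete for $\mathcal D$. Its elements satisfy the hypotheses of Step 1. Map $(\psi,X)$ to the solution $(\tilde\psi,\tilde X)$ of
$$i\partial_t\tilde\psi+\tfrac12\Delta\tilde\psi=\mathcal N(X,\psi),\qquad M_K\ddot{\tilde X}_K=-\nabla_{X_K}\mathcal E(X,\psi)$$
with the prescribed data. By (2.3)–(2.6),
$$\|\tilde\psi\|_{S^1}\le \tfrac R2+\tfrac R4+C_R\sqrt T,\qquad \|\tilde X-X^0\|_{C^0}\le T|\dot X^0|+C_RT^2.$$
For small $T$ the map thus preserves $\mathcal B$, and it is a contraction by (3.1)–(3.2). The time $T$, which we take at most $T_R$, depends only on upper bounds for $\|\psi^0\|_{H^1}$, $W(X^0)$ and $|\dot X^0|$, and on the constants of the model.

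The fixed point has $\psi\in C_tH^1$ by (2.3) and (2.5). Hence $\psi\in C^1_tH^{-1}$ and $X\in C^2$.

Any other solution with the same data can serve as the second pair in (3.3), after enlarging $R$ and shortening the interval. This gives local uniqueness, and therefore a unique maximal solution.

**Step 3: $H^2$ regularity.** Let $\psi^0\in H^2$, so that $\mathcal F(X^0,\psi^0)\in L^2$. The function $u=\psi-\psi^0$ solves
$$i\dot u+\tfrac12\Delta u=\mathcal F(X^0,\psi^0)+\big[\mathcal N(X,\psi)-\mathcal N(X^0,\psi^0)\big],\qquad u(0)=0.$$
Apply (2.3) and (3.1) on $[0,h]$, putting the first term in $L^1_tL^2$. This gives $\|\psi(h)-\psi^0\|_2\le Ch$.

Next apply (3.3) to the solution and its time translate. We get $\|\psi(\cdot+h)-\psi\|_S\le Ch$ on $[0,T-h]$. By (3.1), $\partial_t[\mathcal N(X,\psi)]\in L^2_t\mathcal Y'$. Applying (2.3) to $\dot\psi$, whose initial value is in $L^2$, shows that $\dot\psi\in C_tL^2$.

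For almost every $t$ we have $\psi(t)\in W^{1,6}\subset L^\infty$. For these $t$, $\mathcal N\in L^2$, so $\psi(t)\in H^2$ by the equation. Using (2.8) and $\|\psi\|_{10}^5\le C\|\psi\|_{H^1}^4\|\psi\|_{H^2}$, we obtain
$$\|\psi\|_{H^2}\le C+C\|g(\psi)\|_2\le C_\theta+C\theta R^4\|\psi\|_{H^2}.$$
Taking $\theta$ small shows that $\psi$ is bounded in $H^2$, and hence in $L^\infty$. It follows that $\mathcal N(X,\psi)\in C_tL^2$. For the term $V_X\psi$ this uses Hardy's inequality and the continuity of translations in $H^1$.

The equation now gives $\psi\in C_tH^2$. Since $T$ does not depend on the $H^2$ norm, iteration proves (c).

**Step 4: conservation laws and global existence.** Since $\psi^*\mathcal F$ is Hermitian, $\psi^*\psi$ is conserved. For $H^2$ solutions we may differentiate the energy, because $\mathcal F(X,\cdot):H^2\to L^2$ is continuous. We get $\dot E=2\langle\mathcal F,-i\mathcal F\rangle=0$.

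For general data, approximate $\psi^0$ in $H^1$ by $H^2$ functions. The approximate solutions are bounded in $H^1$ on a common interval, and they converge in $C_tL^2\times C^1_t$ by (3.3). All terms of $E$ other than $\frac12\|\nabla\psi\|_2^2$ converge, uniformly in $t$, by (2.2), (2.7) and (2.8). Weak lower semicontinuity gives $E(t)\le E(0)$. Time reversal and uniqueness give equality.

By conservation, a bound on $\|\nabla\psi(t)\|_2$ also bounds $|\dot X(t)|$ and $W(X(t))$. Step 2 then gives the blow-up alternative, which completes (a).

Under the hypothesis of (b), use $|\gamma(x,y)|^2\le\rho(x)\rho(y)$, (2.2) and the Gagliardo–Nirenberg inequality. They give
$$E\ge\tfrac12\sum_K M_K|\dot X_K|^2+W(X)+\tfrac12\|\nabla\psi\|_2^2-C\big(1+\|\nabla\psi\|_2+\|\nabla\psi\|_2^{3(p-1)}\big).$$
Since $3(p-1)<2$, this proves (b).

**Step 5: continuous dependence.** The hypotheses of (d) imply $|f_\ell'(s)-f'(s)|\le o(1)(1+s^2)$. On the common interval of Step 2, the source $g_\ell(\psi_\ell)-g(\psi_\ell)$ therefore tends to zero in $L^2_t\mathcal Y'$. By (3.3), the solutions converge in $C_tL^2\times C^1_t$.

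As in Step 4, the potential energies converge uniformly. Conservation of energy then gives $\|\nabla\psi_\ell(t)\|_2\to\|\nabla\psi(t)\|_2$ uniformly in $t$. If $t_\ell\to t$, then $\psi_\ell(t_\ell)\to\psi(t)$ weakly in $H^1$ with convergence of norms, hence strongly. This is convergence in $C_tH^1$. Finitely many iterations cover $J$. ∎

## 4. Proof of Theorem 2

(a) Multiply $f$ by a smooth compactly supported cutoff that equals $1$ on $[0,(\|\psi^0\|_\infty+1)^2]$. The new function satisfies (A). By Theorem 1(c), its solution is continuous in $H^2\subset L^\infty$, so it solves the original system for a short time. Any two $C_tH^2$ solutions on a compact interval solve a common truncated system, and so they coincide.

(b) This follows from Theorem 1(b)–(d). The regularised functions satisfy (A) uniformly, with $p_1=p_2=1/3$.

(c) We adapt Glassey's argument [11]. For $\chi\in C_c^\infty(\mathbb R^3)$ and an $H^2$ solution, integration by parts gives $\frac d{dt}\int\chi\rho=\operatorname{Im}\int\nabla\chi\cdot\overline\psi\nabla\psi$ and
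$$\frac{d^2}{dt^2}\int\chi\rho=\int\nabla^2\chi(\nabla\overline\psi,\nabla\psi)-\frac14\int\rho\,\Delta^2\chi-\int\rho\nabla\chi\cdot\nabla\big(V_X+|x|^{-1}*\rho\big)+(q-1)\int f(\rho)\Delta\chi .$$
The twice integrated identity extends to $H^1$ solutions by Theorem 1(d).

Take $\chi=R^2\chi_1(\cdot/R)$, where $0\le\chi_1\in C_c^\infty$ equals $|x|^2/2$ near $0$. Let $R\to\infty$, discarding the nonnegative term $\int\chi\rho(t)$. Dominated convergence applies, because $\nabla^2\chi$ is uniformly bounded and
$$|\nabla\chi(x)|\,|\Xi(x-X_K)|\le C|x-X_K|^{-1}+C|X_K|\,|x-X_K|^{-2}.$$
For the Hartree term one first symmetrises in the two variables.

Add the corresponding identity for $\frac12\sum_K M_K|X_K|^2$. The electron–nucleus terms combine through $(x-X_K)\cdot\Xi(x-X_K)=|x-X_K|^{-1}$. We obtain, with constants $c_0,c_1$ determined by the data,
$$0\le c_0+c_1t+\int_0^t(t-s)\mathcal V(s)\,ds,\qquad \mathcal V=2E_{\rm kin}+E_{\rm C}+a\int f(\rho). \tag{4.1}$$
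Here $E_{\rm kin}$ is the total kinetic energy and $E_{\rm C}$ is the total Coulomb energy.

By (2.2), $E_{\rm C}\ge-2Z\|\psi\|_2\|\nabla\psi\|_2$. Since $a>2$,
$$\mathcal V=aE-(a-2)E_{\rm kin}-(a-1)E_{\rm C}\le aE+\frac{2(a-1)^2}{a-2}Z^2\|\psi^0\|_2^2<0.$$
Thus (4.1) fails for large $t$, and the solution cannot be global.

Finally, take orthonormal orbitals $u\in C_c^\infty$ and put $\psi^0=\mu^{3/2}u(\mu\,\cdot)$. The exchange energy is a negative multiple of $\mu^a$, and all other terms are $O(\mu^2)$. Hence $E\to-\infty$ as $\mu\to\infty$. ∎

## 5. Stable states

From now on we assume (B), and we take $\nu=1$. The general case follows by substituting $\psi=\sqrt\nu\,\tilde\psi$ and dividing the energy by $\nu$. This preserves (B), and it multiplies $\mathcal T$, $W$ and the masses by positive constants whose values play no role below.

By (B), $|Dg(z)|\le C|z|^{2/3}$ and $|D^2g(z)|\le C|z|^{-1/3}$. Hence
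$$|Dg(z)-Dg(z')|\le C\frac{|z-z'|}{(|z|+|z'|)^{1/3}}\le C|z-z'|^{2/3}. \tag{5.1}$$
To see this, use the bound on $D^2g$ if $|z-z'|\le\frac12\max(|z|,|z'|)$, and the bound on $Dg$ otherwise.

It follows that $\mathcal N(X,\cdot)\in C^1(H^1;L^2)$. Also $\mathcal F\in C^1(\mathcal C\times H^1;H^{-1})$. Indeed, (2.7) holds, and $(y,u)\mapsto\Xi(\cdot-y)u$ is continuous into $H^{-1}$ by Hardy's inequality and continuity of translations.

For $\phi$ bounded in $H^1$ and $\|w\|_{H^1}\le1$, we have
$$\mathcal F(X,\phi+w)=\mathcal F(X,\phi)+D\mathcal F(X,\phi)w+\mathcal R_{\mathcal T}+\mathcal R_g,$$
where the Taylor remainders of $\mathcal T$ and $g$ satisfy
$$\|\mathcal R_{\mathcal T}\|_2\le C\|w\|_{H^1}^2,\qquad\|\mathcal R_g\|_2\le C\|w\|_{H^1}^{5/3},\qquad|\mathcal R_g|\le C|\phi|^{-1/3}|w|^2 . \tag{5.2}$$

We shall use a convenient choice of gauge. For $\phi,\psi\in\mathcal M$ there is $U\in\mathrm U(N)$ such that $w=\psi U-\phi$ satisfies
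$$\phi^*w=w^*\phi=-\tfrac12w^*w,\qquad d(\psi,\phi)\le\|w\|_{H^1}\le(1+2\|\phi\|_{H^1})\,d(\psi,\phi). \tag{5.3}$$
Take $U$ minimising $\|\psi U-\phi\|_2$. Then $\phi^*\psi U$ is Hermitian, and orthonormality gives the identities. If $U_1$ attains $d(\psi,\phi)$, then $|U-U_1|=\|\psi(U-U_1)\|_2\le2d(\psi,\phi)$ in the Hilbert–Schmidt norm. The last inequality follows because $\|w\|_{H^1}=\|\psi-\phi U^*\|_{H^1}$.

**Lemma 5.1.** Let $\phi_0$ be stable at $X_0$. Near $X_0$ there is a $C^1$ family of stable states $\varphi(X)\in H^1$ with $\varphi(X_0)=\phi_0$, and the constant in (1.4) is uniform. Every stable branch through $\phi_0$ agrees with $\varphi$ near $X_0$, up to gauge.

*Proof.* Consider the $C^1$ map
$$(X,\phi,\Lambda)\mapsto\big(\mathcal F(X,\phi)-\phi\Lambda,\ \ \phi^*\phi-\mathrm{Id}+\phi_0^*\phi-\phi^*\phi_0\big)\in H^{-1}\times\mathbb C^{N\times N}.$$
Its second component vanishes exactly when $\phi\in\mathcal M$ and $\phi_0^*\phi$ is Hermitian. At the given state, its derivative in $(\phi,\Lambda)$ is
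$$(w,\mu)\mapsto(Lw-\phi_0\mu,\ 2\phi_0^*w).$$
This derivative is bijective. The second component determines $\phi_0^*w$. The Lax–Milgram lemma on $\{\phi_0^*w=0\}$ determines the rest of $w$, and then $\mu$ is determined.

The implicit function theorem gives $\varphi$. Its local uniqueness, together with (5.3), gives the last assertion. Finally, (1.4) persists because $L\in\mathcal L(H^1,H^{-1})$ and $\varphi\varphi^*\in\mathcal L(H^1)$ depend continuously on $X$. ∎

Fix a stable branch $\Phi$. By Lemma 5.1 the projector $P(X)=\Phi(X)\Phi(X)^*$ is $C^1$. Since $2\langle\varphi\Lambda,\partial\varphi\rangle=\operatorname{Tr}\big(\Lambda\,\partial(\varphi^*\varphi)\big)=0$, we have
$$\nabla E_{\rm BO}(X)=(\nabla_X\mathcal E)(X,\Phi(X)). \tag{5.4}$$
For compact $\Gamma\subset\Omega$, the set
$$\Sigma=\{(X,\Phi(X)U):X\in\Gamma,\ U\in\mathrm U(N)\}$$
is compact in $\mathcal C\times H^1$, and (1.4) holds on it with a single $c$.

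**Lemma 5.2.** The following hold uniformly for $(X,\phi)\in\Sigma$.

(a) $\|\phi\|_{H^2}+\int|\phi|^{2/3}\le C$.

(b) For all $w\in H^1$ and all matrices $\mu$,
$$\|w\|_2\le C\big(\|Lw-\phi\mu\|_{H^{-2}}+|\phi^*w|\big).$$

(c) If $\psi\in\mathcal M$ and $d=d(\psi,\phi)$ is small enough, then
$$C^{-1}d^2\le\mathcal E(X,\psi)-\mathcal E(X,\phi)\le Cd^2.$$

*Proof.* (a) The $H^2$ bound follows from $-\frac12\Delta\phi=\phi\Lambda-\mathcal N$. For the decay, put $\vartheta=|V_X|+|x|^{-1}*|\phi|^2+|\phi|^{2/3}$. By Cauchy–Schwarz,
$$|\mathcal N(X,\phi)|\le C\vartheta|\phi|,\qquad|\langle D\mathcal N(X,\phi)w,w\rangle|\le C\int\vartheta|w|^2.$$
On $\{|x|>R\}$ the three terms of $\vartheta$ tend to zero as $R\to\infty$, in $L^\infty$, $L^6$ and $L^3$ respectively. The convergence is uniform on the compact set $\Sigma$. Therefore
$$\int_{|x|>R}\vartheta|w|^2\le o(1)\|w\|_{H^1}^2. \tag{5.5}$$

We first show that $\Lambda\le-c$. Take a scalar $\chi\in C_c^\infty$ with $\|\chi\|_2=1$ and a unit column $\zeta\in\mathbb C^N$. Put $w=\chi(\cdot-y)\zeta^*$, apply (1.4) to $w-\phi\phi^*w$, and let $|y|\to\infty$. Since $\phi^*w\to0$, (5.5) gives
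$$\tfrac12\|\nabla\chi\|_2^2-\zeta^*\Lambda\zeta\ge c.$$
Dilating $\chi$ proves the claim.

Now test $\mathcal F=\phi\Lambda$ against $\omega^2\phi$, where $\omega=e^{\kappa\min(|x|,\ell)}$ and $\kappa^2=c$. This gives
$$\tfrac12\|\nabla(\omega\phi)\|_2^2+\tfrac c2\|\omega\phi\|_2^2\le C\int\vartheta|\omega\phi|^2.$$
For a fixed large $R$, the region $|x|>R$ is absorbed by (5.5). The remaining region contributes at most $Ce^{2\kappa R}$. Letting $\ell\to\infty$ gives $\|e^{\kappa|x|}\phi\|_2\le C$. Hölder's inequality then bounds $\int|\phi|^{2/3}$.

(b) Put $w^\perp=w-\phi\phi^*w$. By Lax–Milgram there are $u\in H^1$ and a matrix $\mu'$ with
$$\phi^*u=0,\qquad Lu=w^\perp+\phi\mu',\qquad\|u\|_{H^1}+|\mu'|\le C\|w^\perp\|_2 .$$
Since $L+\frac12\Delta$ is bounded from $H^1$ to $L^2$, we also have $\|u\|_{H^2}\le C\|w^\perp\|_2$. The claim follows from
$$\|w^\perp\|_2^2=\langle Lu-\phi\mu',w\rangle=\langle u,Lw-\phi\mu\rangle-\langle\phi\mu',w\rangle.$$

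(c) Take $w$ as in (5.3), so that $2\langle\phi\Lambda,w\rangle=-\langle w\Lambda,w\rangle$. By (5.2),
$$\mathcal E(X,\phi+w)-\mathcal E(X,\phi)=\langle Lw,w\rangle+O(\|w\|_{H^1}^{8/3}).$$
Since $\|w-w^\perp\|_{H^1}\le C\|w\|_2^2$, (1.4) gives the result. ∎

By (5.4), (2.6) and Lemmas 5.1 and 5.2(a), the function $\nabla E_{\rm BO}$ is locally Lipschitz on $\Omega$. In particular, (1.5) is locally well posed.

## 6. A weighted estimate for the moving stable state

Let $X\in C^2([0,\tau];\Gamma)$ with $|\dot X|+|\ddot X|\le R$. In this section, constants depend on $\Gamma$ and $R$, but not on $\tau$ or on the path.

There is a *parallel lift* $\phi\in C^1([0,\tau];H^1)$, meaning that
$$\phi(t)\in\Phi(X(t))\,\mathrm U(N),\qquad\phi^*\dot\phi=0.$$
Locally, put $\varphi=\varphi(X(t))$ and $\phi=\varphi U$, where $\dot U=-(\varphi^*\dot\varphi)U$. The matrix $\varphi^*\dot\varphi$ is skew-Hermitian, so $U$ stays unitary. Such lifts are unique up to a constant unitary matrix, so they patch together.

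Let $\xi\in C^1([0,\tau];\mathbb R^{3n})$ with $|\xi|+|\dot\xi|\le R$, and define
$$V_\xi=\xi\cdot\nabla_XV_X=-\sum_KZ_K\,\xi_K\cdot\Xi(\cdot-X_K),\qquad v_\xi=(\xi\cdot\nabla P)(X)\,\phi .$$
Then $v_\xi\in C_tH^1$ and $v_{\dot X}=\dot\phi$. At a fixed time, $v_\xi$ is the velocity at $s=0$ of the parallel lift of $s\mapsto X+s\xi$ through $\phi$. Differentiating $\mathcal F=\phi\Lambda$ along that lift gives
$$Lv_\xi=\phi\mu_\xi-V_\xi\phi,\qquad\phi^*v_\xi=0,\qquad\|v_\xi\|_{H^1}+|\mu_\xi|\le C. \tag{6.1}$$
Here $\mu_\xi$ is the derivative of $\Lambda=\phi^*\mathcal F$ along the lift. In particular, $|\dot\Lambda|\le C$.

Set
$$\beta(t)=\big\||\phi(t)|^{-1/3}\dot\phi(t)\big\|_2 .$$
The integrand is read as $0$ where $\dot\phi=0$, and as $+\infty$ where $\phi=0\neq\dot\phi$.

**Proposition 6.1.** We have $v_\xi\in W^{1,2}(0,\tau;L^2)$, and
$$\int_0^\tau\big(\beta^2+\|\dot v_\xi\|_2^2\big)\,dt\le C(1+\tau).$$

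*Proof.* For $0<h<\tau/2$ write $\delta u(t)=u(t+h)-u(t)$. With the convention $0/0=0$, put
$$\beta_h(t)=\frac1h\left\|\frac{\delta\phi(t)}{(|\phi(t)|+|\phi(t+h)|)^{1/3}}\right\|_2 .$$
We bound $\delta v_\xi$ in terms of $\beta_h$, and then $\beta_h^2$ in terms of $\delta\dot\phi$.

*Step 1.* We claim that
$$\|\delta v_\xi(t)\|_2\le Ch\,(1+\beta_h(t)). \tag{6.2}$$
Taking differences in (6.1) gives
$$L(t)\,\delta v_\xi-\phi(t)\,\delta\mu_\xi=-(\delta L)\,v_\xi(t+h)+(\delta\phi)\,\mu_\xi(t+h)-\delta(V_\xi\phi),$$
$$\phi(t)^*\delta v_\xi=-(\delta\phi)^*v_\xi(t+h)=O(h).$$
By Lemma 5.2(b), it suffices to bound the right side of the first equation in $H^{-2}$. Its middle term is $O(h)$.

In $\delta L$, the contributions of $V_X$, $D\mathcal T$ and $\Lambda$ are $O(h)$ in $\mathcal L(H^1,H^{-1})$, by (2.7), (2.2) and (6.1). For the remaining contribution, (5.1) gives
$$\|\delta(Dg(\phi))\,v_\xi(t+h)\|_{1}\le Ch\,\beta_h(t)\,\|v_\xi(t+h)\|_2,$$
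and $L^1(\mathbb R^3)\subset H^{-2}$.

In $\delta(V_\xi\phi)$, the increments of $\xi$ and $\phi$ contribute $O(h)$ in $H^{-1}$, by Hardy's inequality. For the increment of $X$, take $u\in H^2$ and write
$$\int\Xi(x-y)\,\overline u\cdot\phi\,dx=\int\Xi(x)\,\overline{u(x+y)}\cdot\phi(x+y)\,dx.$$
By Hardy's inequality this is Lipschitz in $y$, with constant $C\|u\|_{H^2}\|\phi\|_{H^2}$; compare [1, 6]. That increment therefore contributes $O(h)$ in $H^{-2}$. This proves (6.2).

*Step 2.* We integrate by parts in time, in the spirit of the inequalities for roots of smooth functions in [16].

Let $\sigma(z)=|z|^{-2/3}z$. Its real derivative is symmetric and bounded below by $\frac13|z|^{-2/3}$. Integrating along a segment gives
$$\operatorname{Re}\,\overline{(\sigma(z)-\sigma(z'))}\cdot(z-z')\ge\tfrac13(|z|+|z'|)^{-2/3}|z-z'|^2.$$
By Lemma 5.2(a), $\|\sigma(\phi(t))\|_2\le C$. Thus $\beta_h$ is bounded for each fixed $h$, and
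$$\begin{aligned}\frac{h^2}3\int_0^{\tau-h}\beta_h^2\,dt&\le\int_0^{\tau-h}\langle\delta(\sigma(\phi)),\delta\phi\rangle\,dt\\&=-\int_h^{\tau-h}\big\langle\sigma(\phi(t)),\,\delta\phi(t)-\delta\phi(t-h)\big\rangle\,dt+O(h^2).\end{aligned}$$
The error consists of two integrals over intervals of length $h$, with integrands of size $O(h)$.

Now $\delta\phi(t)-\delta\phi(t-h)=\int_{t-h}^t\delta\dot\phi(s)\,ds$. Using (6.2) with $\xi=\dot X$, we find
$$\int_0^{\tau-h}\beta_h^2\,dt\le C+C\int_0^{\tau-h}(1+\beta_h)\,dt .$$
The left side is quadratic in $\beta_h$ and the right side is linear. Young's inequality gives
$$\int_0^{\tau-h}\beta_h^2\,dt\le C(1+\tau),$$
uniformly in $h$.

*Step 3.* By (6.2), the difference quotients of $v_\xi$ are bounded in $L^2_tL^2$. This gives the assertion about $\dot v_\xi$.

For each $t<\tau$, we have $h^{-1}\delta\phi(t)\to\dot\phi(t)$ and $\phi(t+h)\to\phi(t)$ in $L^2$. Passing to almost everywhere convergent subsequences, Fatou's lemma gives $\beta(t)\le\liminf_{h\to0}\beta_h(t)$. Fatou's lemma in $t$ completes the proof. ∎

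## 7. Proof of Theorem 3

By Theorem 1, the solution of (1.3) is global, its total energy is conserved, and $\psi(t)\in\mathcal M$.

Let $\Gamma\subset\Omega$ be a compact neighbourhood of $\Gamma_0$. On $\Gamma$, the function $\nabla E_{\rm BO}$ is Lipschitz and $d(\Phi(X),\Phi(X'))\le C|X-X'|$.

Fix a small $r\in(0,1]$, and suppose for now that $\operatorname{err}\le r$ on $[0,\tau]$. Then $X(t)\in\Gamma$, and $\|\psi\|_{H^1}$, $|\dot X|$ and $|\ddot X|$ are bounded independently of $\varepsilon$. So Section 6 applies to the actual nuclear path $X$. Let $\phi$ be its parallel lift, and write $d=d(\psi(t),\phi(t))$. Then
$$d\le C\operatorname{err},\qquad \operatorname{err}\le d+C\big(|X-Q|+|\dot X-\dot Q|\big). \tag{7.1}$$
We choose $r$ so small that Lemma 5.2(c) applies and that $\|w\|_{H^1}\le1$ in (5.3).

### 7.1 The force error is almost a time derivative

For $\xi$ as in Section 6, define the skew-adjoint finite-rank operator $A_\xi$ and the function $J_\xi$ by
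$$A_\xi=v_\xi\phi^*-\phi v_\xi^*,\qquad J_\xi=\langle\psi,iA_\xi\psi\rangle .$$
The operator $A_\xi$ is bounded on $H^1$, and $A_\xi\phi=v_\xi$.

**Lemma 7.1.** The function $J_\xi$ is absolutely continuous, and $|J_\xi|\le Cd$. For almost every $t$,
$$\begin{aligned}\xi\cdot\big(\nabla_X\mathcal E(X,\psi)-\nabla E_{\rm BO}(X)\big)={}&\varepsilon\dot J_\xi-2\varepsilon\langle v_\xi,i\dot\phi\rangle+2\langle\mathcal R_g,v_\xi\rangle\\&+O\big(d^2+\varepsilon(1+\|\dot v_\xi\|_2)\,d\big).\end{aligned} \tag{7.2}$$
Here $\mathcal R_g$ is the remainder in (5.2), with $w$ chosen as in (5.3).

*Proof.* We have $\psi\in C_tH^1\cap C_t^1H^{-1}$, and both $\phi$ and $v_\xi$ lie in $C_tH^1\cap W^{1,2}_tL^2$. So the matrices $\phi^*\psi$ and $v_\xi^*\psi$ are absolutely continuous and obey the product rule. Since $\varepsilon\dot\psi=-i\mathcal F$,
$$\varepsilon\dot J_\xi=\varepsilon\langle\psi,i\dot A_\xi\psi\rangle-2\langle\mathcal F(X,\psi),A_\xi\psi\rangle .$$
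By (5.4), the left side of (7.2) therefore equals $\varepsilon\dot J_\xi-\varepsilon\langle\psi,i\dot A_\xi\psi\rangle+\mathcal S$, where
$$\mathcal S=\langle\psi,V_\xi\psi\rangle-\langle\phi,V_\xi\phi\rangle+2\langle\mathcal F(X,\psi),A_\xi\psi\rangle.$$
The quantities $\mathcal S$, $J_\xi$ and $\langle\psi,i\dot A_\xi\psi\rangle$ are unchanged under $\psi\mapsto\psi U$. To estimate them at a fixed time, we may thus assume that $\psi=\phi+w$, with $w$ as in (5.3).

Since $\phi^*A_\xi\phi=0$, we have $|J_\xi|\le Cd$.

From $\phi^*v_\xi=0$ we get $\phi^*\dot A_\xi\phi=v_\xi^*\dot\phi-\dot\phi^*v_\xi$. Also $\|\dot A_\xi\|_{L^2\to L^2}\le C(1+\|\dot v_\xi\|_2)$. Hence
$$\langle\psi,i\dot A_\xi\psi\rangle=2\langle v_\xi,i\dot\phi\rangle+O\big((1+\|\dot v_\xi\|_2)\,d\big).$$

It remains to expand $\mathcal S$. The matrix $\Lambda$ is Hermitian and $\psi^*A_\xi\psi$ is skew-Hermitian, so $\langle\psi\Lambda,A_\xi\psi\rangle=0$. Subtracting $\psi\Lambda$ from $\mathcal F(X,\psi)$ and using (5.2), we get
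$$\begin{aligned}\langle\mathcal F(X,\psi),A_\xi\psi\rangle&=\langle Lw+\mathcal R_{\mathcal T}+\mathcal R_g,\ v_\xi+A_\xi w\rangle\\&=\langle w,Lv_\xi\rangle+\langle\mathcal R_g,v_\xi\rangle+O(d^2).\end{aligned}$$
By (6.1),
$$\langle w,Lv_\xi\rangle=-\langle w,V_\xi\phi\rangle+\langle w,\phi\mu_\xi\rangle.$$
The last term is $O(d^2)$, because $w^*\phi=-\frac12w^*w$. Finally, Hardy's inequality gives
$$\langle\psi,V_\xi\psi\rangle-\langle\phi,V_\xi\phi\rangle=2\langle w,V_\xi\phi\rangle+O(d^2).$$
The terms linear in $w$ cancel, and $\mathcal S=2\langle\mathcal R_g,v_\xi\rangle+O(d^2)$. ∎

### 7.2 Proof of (i)

Let $e=\mathcal E(X,\psi)-E_{\rm BO}(X)$. By conservation of the total energy and Newton's equation, $e$ is $C^1$ and
$$\dot e=\dot X\cdot\big(\nabla_X\mathcal E(X,\psi)-\nabla E_{\rm BO}(X)\big).$$
Apply Lemma 7.1 with $\xi=\dot X$, so that $v_\xi=\dot\phi$. Then $\langle v_\xi,i\dot\phi\rangle=0$. The pointwise bound in (5.2) gives
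$$|\langle\mathcal R_g,\dot\phi\rangle|\le C\int|\phi|^{-1/3}|\dot\phi|\,|w|^2\le C\beta\|w\|_4^2\le C\beta d^2.$$

Put
$$\Theta=e-\varepsilon J_{\dot X}+C_1\varepsilon^2.$$
For $C_1$ large, Lemma 5.2(c) and the bound $|J_{\dot X}|\le Cd$ show that $\Theta$ is comparable to $d^2+\varepsilon^2$. Hence, almost everywhere,
$$\dot\Theta\le C\big(1+\beta+\|\ddot\phi\|_2\big)\Theta.$$
By Proposition 6.1 on $[0,t]$, the integral of the coefficient over $[0,t]$ is at most $C(1+t)$. Grönwall's lemma gives
$$d(t)\le Ce^{Ct}\big(\varepsilon+d(0)\big).$$

By (2.6), (5.4) and the Lipschitz bound on $\nabla E_{\rm BO}$,
$$|\ddot X-\ddot Q|\le C\big(d+|X-Q|\big).$$
Grönwall's lemma and (7.1) now give
$$\operatorname{err}(t)\le C_2e^{C_2t}\big(\varepsilon+\operatorname{err}(0)\big)\quad\text{on }[0,\tau], \tag{7.3}$$
with $C_2\ge1$ independent of $\tau$ and $\varepsilon$.

It remains to remove the assumption $\operatorname{err}\le r$. Set $C=2C_2/r$, and let $t_1\in[0,T]$ satisfy $Ce^{Ct_1}(\varepsilon+\operatorname{err}(0))\le1$. Then $\operatorname{err}(0)\le r/2$. On any $[0,\tau]\subset[0,t_1]$ where $\operatorname{err}\le r$, (7.3) improves the bound to $r/2$. By continuity, (7.3) holds on all of $[0,t_1]$. ∎

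### 7.3 Proof of (ii)

Let $B=P(Q(0))$ and $p(u)=\langle u,Bu\rangle$. For $u\in\mathcal M$ we have $p(u)\le N$, with equality only if $d(u,\Phi(Q(0)))=0$. So there is $t_1$ with $c_1:=N-p(\Phi(Q(t_1)))>0$.

Put $s=\sup_{[0,T]}\operatorname{err}$. We may assume that $s$ is below a small fixed constant. The equation gives
$$\varepsilon\frac d{dt}p(\psi)=2\langle-i\mathcal F(X,\psi),B\psi\rangle .$$
The right side is gauge invariant, and it is Lipschitz in $(X,\psi)$ on bounded subsets of $\mathbb R^{3n}\times H^1$. It vanishes at every stable state, because $\operatorname{Tr}(\Lambda\phi^*B\phi)$ is real. It is therefore $O(s)$.

Integrating over $[0,t_1]$ gives $c_1\le Cs+Ct_1s/\varepsilon$. Hence $s\ge c\varepsilon$. ∎

### 7.4 Proof of (iii)

By (i), for small $\varepsilon$ we may take $\tau=T$, and $d\le C_T\varepsilon$. Apply Lemma 7.1 with $\xi$ a constant coordinate vector.

The projectors $P(X)$ are real operators, so
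$$\operatorname{Tr}(v_\xi^*\dot\phi)=\operatorname{Tr}\big(P\,(\xi\cdot\nabla P)\,\dot P\big)$$
is real. Thus $\langle v_\xi,i\dot\phi\rangle=0$.

By (5.2), $|\langle\mathcal R_g,v_\xi\rangle|\le C_T\varepsilon^{5/3}$, and this term is absent if $f=0$. Also $|\varepsilon J_\xi|\le C_T\varepsilon^2$. By Proposition 6.1, the error term in (7.2) is $O(\varepsilon^2)$ in $L^1(0,T)$.

Integrating the difference of the two Newton equations, we obtain
$$|\dot X(t)-\dot Q(t)|\le C_T\varepsilon^{5/3}+C\int_0^t|X-Q|\,ds,$$
with $\varepsilon^2$ in place of $\varepsilon^{5/3}$ if $f=0$. Grönwall's lemma completes the proof. ∎

## 8. Examples of stable branches

**Two-electron molecules.** Restricted Hartree–Fock theory for two electrons is the case $N=1$, $\nu=2$, $\alpha=\frac12$, $f=0$. Write $\psi=\sqrt2\,u$ with $\|u\|_2=1$, and assume $\sum_K Z_K>1$. For every $X\in\mathcal C$ there is a minimiser $u_X\ge0$ [15].

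It is an eigenfunction of
$$H=-\tfrac12\Delta+V_X+|x|^{-1}*u_X^2.$$
This operator has essential spectrum $[0,\infty)$, and it has negative eigenvalues because $\sum_K Z_K>1$. Since $u_X\ge0$, its eigenvalue $\Lambda$ is the lowest one, which is simple and isolated. For normalised $u$,
$$\mathcal E(X,\sqrt2u)-\mathcal E(X,\sqrt2u_X)=2\langle u,(H-\Lambda)u\rangle+\iint\frac{(|u|^2-u_X^2)(x)\,(|u|^2-u_X^2)(y)}{|x-y|}.$$
The last term is nonnegative, so the spectral gap gives (1.4).

The same identity gives $d$-continuity in $X$. Indeed, the minimisers are bounded in $H^1$, so by (2.7) the functions $u_{X'}$ form a minimising family at $X$ as $X'\to X$.

There is thus a real stable branch over all of $\mathcal C$. For $\mathrm H_2$, $\mathrm{HeH}^+$ and $\mathrm H_3^+$ in this model, Theorem 3 applies to every ground-state Born–Oppenheimer trajectory with no further hypothesis. The nuclear error is $O(1/M)$.

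**Highly charged molecules.** Let $N$ and $\alpha$ be arbitrary, and let $f$ satisfy (B). Suppose that $-\frac12\Delta+V_X$ has a gap after its $N$-th eigenvalue; for $N=1$ this is always true. Its first $N$ eigenfunctions then form a stable state of the linear problem.

Replace $(Z_K,X_K)$ by $(zZ_K,X_K/z)$. Rescale the orbitals as $z^{3/2}\psi(z\,\cdot)$ and divide the energy by $z^2$. The linear part is unchanged. The term $\mathcal T$ is divided by $z$, and $f$ becomes $z^{-5}f(z^3\,\cdot)$, which satisfies (B) with constant $C/z$.

The nonlinear terms are therefore $O(1/z)$ in $C^1$ on bounded subsets of $H^1$. For large $z$, the proof of Lemma 5.1 gives a stable state, and hence a stable branch.
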